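\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{Claim}{Claim}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\perf}{perf}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\title{Noncommutative crepant resolutions with self-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In dimension at most three, a module giving a noncommutative crepant resolution has no self-extensions over its endomorphism ring, and so defines a categorical resolution. This is shown to fail in every dimension at least four, which disproves the module form of a conjecture of Van den Bergh. The algebras constructed have no reflexive module, left or right, that defines a categorical resolution.
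\end{abstract}
\maketitle

This note compares two ways of resolving a singularity by homological means. One is by an algebra, as in Van den Bergh's noncommutative crepant resolutions \cite{VdB04}. The other is by a triangulated category into which the perfect complexes embed, as in the categorical resolutions of Kuznetsov \cite{Kuz} and of Kuznetsov and Lunts \cite{KL}.

Let $R$ be a normal Gorenstein domain; all modules are finitely generated. A \emph{noncommutative crepant resolution}, or NCCR, of $R$ is an algebra $\Lambda=\End_R(M)$, with $M$ nonzero and reflexive, that is maximal Cohen--Macaulay over $R$ and has finite global dimension. We say that a $\Lambda$-module $N$ \emph{gives a categorical resolution} if the functor
\[
N\otimes^{\mathrm L}_R-\colon \perf R\longrightarrow \Db(\Lambda)
\]
is fully faithful, that is, if $\End_\Lambda(N)=R$ and $\Ext^i_\Lambda(N,N)=0$ for all $i\ge 1$.

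Van den Bergh conjectured that an NCCR of a Gorenstein affine variety always yields a strongly crepant categorical resolution \cite[Conjecture~2.16]{VdB22}. Strong crepancy being automatic, the point at issue is full faithfulness. The module $M$ gives a categorical resolution when it has $R$ as a direct summand, for it is then projective over $\Lambda$. It is proved in \cite[\S2]{VdB22} that it also does so whenever $\dim R\le 3$. We show that this does not persist in dimension four, even if $M$ may be replaced by another reflexive module.

\begin{theorem}\label{th:main}
Let $k$ be a field, $d\ge 4$ an even integer, and $R$ the second Veronese subring of $k[x_1,\dots,x_d]$. There is an NCCR $\Lambda=\End_R(M)$ such that no left or right $\Lambda$-module that is reflexive over $R$ gives a categorical resolution. The same holds after localizing, or completing, at the singular point of $R$.

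In particular, $\Ext^i_\Lambda(M,M)\ne0$ for some $i\ge1$.
\end{theorem}

The rings in the theorem have isolated singularities. Adjoining a variable takes care of the odd dimensions.

\begin{corollary}\label{co:all}
Over any field, and in any dimension at least four, there is a normal Gorenstein affine domain with an NCCR over which no reflexive module, left or right, gives a categorical resolution.
\end{corollary}

Thus the bound on the dimension in Van den Bergh's result is sharp, and passing to a Morita equivalent algebra, or to the opposite algebra, does not improve it. What is disproved is the conjecture for the functor defined by a reflexive module, which is the form in which the cases above are known. We do not disprove the weaker assertion that some \emph{complex} of $\Lambda$-modules defines a fully faithful functor. Indeed, our algebras are derived equivalent to the standard NCCR of $R$, so such complexes exist.

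In dimension three, Iyama and Reiten \cite{IR} proved that $\Hom_R(M,M')$ is a tilting module whenever $M$ and $M'$ give NCCRs. In higher dimensions this is governed by a depth condition of Iyama and Wemyss \cite{IW13}. A related phenomenon for Calabi--Yau dg algebras, the failure of cluster tilting objects to lift to silting objects in the fundamental domain, is studied by Tomonaga \cite{Tom}. For $d=4$, the rigid Cohen--Macaulay modules over the completion of our ring $R$ were classified in characteristic zero by Iyama and Yoshino \cite{IY}.

The algebra in Theorem~\ref{th:main} is obtained from the standard NCCR by three mutations in the sense of \cite{AI,IW14}, the first of which introduces a syzygy of the residue field. Self-extensions are then forced by an identity between Euler characteristics.

\section*{Proofs}

Fix an even integer $d\ge4$. Let $S$ be the ring $k[x_1,\dots,x_d]$, or its localization or completion at $\fm=(x_1,\dots,x_d)$. Declaring the variables to be odd makes $S=S_+\oplus S_-$ a $\mathbb Z/2$-graded ring, and \emph{graded} refers to this grading unless stated otherwise. Set $R=S_+$ and $\fn=\fm\cap R$. Then $R$ is a normal domain, regular away from $\fn$, over which $S_+$ and $S_-$ are maximal Cohen--Macaulay. It is Gorenstein because $d$ is even; see \cite{GW}. We often use the fact that a map between reflexive $R$-modules is bijective once it is so away from $\fn$.

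Write $\G$ for the category of graded $S$-modules and maps that preserve parity, and $W'$ for the graded module $W$ with its parities interchanged. One has
\[
\Ext^i_\G(V,W)=\Ext^i_S(V,W)_+ .
\]
Hence $\G$ is an $R$-linear abelian category of global dimension $d$, with projective generator $S\oplus S'$. If $\fp\ne\fn$ is a prime of $R$, then $S_\fp$ contains an odd unit, so $W\mapsto W_+$ is an equivalence from graded $S_\fp$-modules to $R_\fp$-modules. Set $(-)^\vee=\Hom_S(-,S)$ and $(-)^*=\Hom_R(-,R)$.

By a \emph{monad} we mean a complex
\[
T=(T^{-1}\xrightarrow{\ \partial\ } T^0\longrightarrow T^1)
\]
of graded free $S$-modules whose localization at each prime $\fp\ne\fn$ is quasi-isomorphic to a nonzero projective module placed in degree zero. Then $T^\vee$ is also a monad. Let $p$ and $q$ be the alternating sums of the multiplicities of $S$ and of $S'$, respectively, in the terms of $T$. Thus $r=p+q$ is the rank of $H^0(T)$, and is positive. We say that $T$ is \emph{balanced} if $|p|\le 4r$ and $|q|\le 4r$.

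A monad $T$ is \emph{tilting} if it generates $\Db(\G)$ as a thick subcategory and satisfies $\Ext^i_\G(T,T)=0$ for $i\ge1$. Both these properties pass from $T$ to $T^\vee$, as does that of being balanced.

\begin{lemma}\label{le:monad}
If $T$ is a monad, then $H^{-1}(T)=0$, the $R$-module $H^0(T)$ is reflexive, and $H^1(T)$ has finite length.
\end{lemma}

\begin{proof}
The modules $H^{-1}(T)$ and $H^1(T)$ are supported at $\fn$, and the first is also torsionfree, hence zero. Therefore $\Cok\partial$ has projective dimension at most one over $S$. As an $R$-module it has depth at least $d-1$ at $\fn$ and is locally free elsewhere, so it is reflexive. The same is then true of $H^0(T)$, the kernel of $\Cok\partial\to T^1$.
\end{proof}

The next result is a standard consequence of Gorenstein duality and Morita theory for derived categories; compare \cite{IR,IW14}. From now on, $\Db(\Lambda)$ refers to right modules.

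\begin{lemma}\label{le:nccr}
Let $T$ be a tilting monad, and set $\Lambda=\End_{\Db(\G)}(T)$ and $M=H^0(T)_+$.
\begin{enumerate}
\item The functor $\RHom_\G(T,-)\colon\Db(\G)\to\Db(\Lambda)$ is an $R$-linear equivalence.
\item The natural map $\Lambda\to\End_R(M)$ is bijective, and $\Lambda$ is an NCCR of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $F$ is a graded free module, the restriction map $(F^\vee)_+\to (F_+)^*$ is bijective away from $\fn$, hence bijective. Moreover $\Ext^i_R(F_+,R)=0$ for $i\ge1$, since $R$ is Gorenstein. The complex $C=\Hom_S(T,T)$ is isomorphic to $C^\vee$, so one gets
\[
\RHom_R(C_+,R)\simeq (C^\vee)_+\cong C_+ .
\]
By hypothesis $C_+$ has no cohomology in positive degrees, so the complex on the left has none in negative degrees. Thus $C_+\simeq\Lambda$, and $\Ext^i_R(\Lambda,R)=0$ for $i\ge1$. The latter says that $\Lambda$ is maximal Cohen--Macaulay.

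It follows that $T$ is a generator with no self-extensions in nonzero degrees, so (1) is the theorem of Rickard \cite{Ric}; see also \cite{Kel}. The image of $S\oplus S'$ under the equivalence is a perfect complex. Hence all $\Lambda$-modules correspond to complexes with cohomology in one fixed finite range of degrees. As $\G$ has finite global dimension, so does $\Lambda$.

Finally, $M$ is reflexive by Lemma~\ref{le:monad}, and $\Lambda\to\End_R(M)$ is a map of reflexive modules that is bijective away from $\fn$.
\end{proof}

For a monad $T$ and a graded module $P$, we write $\Hom_\G(T,P)$ for the morphisms in $\Db(\G)$. When $P$ is $S$ or $S'$, the complex $\RHom_\G(T,P)$ is the even or the odd part of $T^\vee$, respectively. So by Lemma~\ref{le:monad} its cohomology consists of a reflexive module in degree zero and a module of finite length in degree one.

\begin{lemma}\label{le:rankone}
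In the setting of Lemma~\ref{le:nccr}, assume that $R$ is local. Let $N$ be a right $\Lambda$-module, reflexive over $R$, with $\End_\Lambda(N)=R$. Then $N\cong\Hom_\G(T,P)$, where $P$ is $S$ or $S'$.
\end{lemma}

\begin{proof}
Set $I=(N\otimes_\Lambda M)^{**}$. Away from $\fn$ the module $M$ is locally free, and defines a Morita equivalence between $\Lambda$ and $R$. So the natural map $N\to\Hom_R(M,I)$ is bijective away from $\fn$, hence bijective. Passing to the field of fractions, the hypothesis on $\End_\Lambda(N)$ shows that $I$ has rank one.

The graded $S$-module $P=(S\otimes_RI)^{\vee\vee}$ is reflexive of rank one, so it is free, as $S$ is factorial. By Nakayama's lemma it has a homogeneous generator; thus it is isomorphic to $S$ or $S'$. The natural maps
\[
I\longrightarrow P_+\qquad\text{and}\qquad \Hom_\G(T,P)\longrightarrow\Hom_R(M,P_+)
\]
are maps of reflexive modules that are bijective away from $\fn$. They are therefore bijective, and the second is $\Lambda$-linear.
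\end{proof}

The following lemma is the key step.

\begin{lemma}\label{le:key}
Let $T$ be a balanced tilting monad, and let $P$ be $S$ or $S'$. The right $\Lambda$-module $N=\Hom_\G(T,P)$ gives a categorical resolution if and only if $\Ext^1_\G(T,P)=0$.
\end{lemma}

\begin{proof}
Set $F=\Ext^1_\G(T,P)$. There is an exact triangle
\[
N\longrightarrow\RHom_\G(T,P)\longrightarrow F[-1]\longrightarrow
\]
in $\Db(\Lambda)$. By Lemma~\ref{le:nccr} it is the image of an exact triangle
\[
Z\xrightarrow{\ u\ }P\longrightarrow Q\longrightarrow
\]
in $\Db(\G)$, and $N$ gives a categorical resolution precisely when $R\to\RHom_\G(Z,Z)$ is a quasi-isomorphism. This holds if $F=0$, for then $Z\cong P$. Assume, conversely, that it holds.

A power of $\fn$ annihilates $F$, so the cohomology of $Q$ has finite length. For objects $V,W$ in $\Db(\G)$, one of which has cohomology of finite length supported at $\fn$, set
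\[
\chi(V,W)=\sum_i(-1)^i\dim_k\Ext^i_\G(V,W).
\]
With $K=P/\fm P$, write $[Q]=a[K]+b[K']$ in the Grothendieck group of such objects, and set $m=a-b$. By the Koszul complex, $\Ext^i_S(k,k)$ has dimension $\binom di$ and parity $i$, whereas $\Ext^i_S(k,S)$ is zero for $i\ne d$, and is one-dimensional and even for $i=d$. Consequently
\begin{equation}\label{eq:chi}
\chi(P,Q)=a=\chi(Q,P),\qquad \chi(P',Q)=b,\qquad \chi(Q,Q)=2^{d-1}m^2.
\end{equation}

\begin{Claim}
One has $a=2^{d-2}m^2$.
\end{Claim}

Consider the morphisms induced by $u$ in the derived category of $R$:
\[
\RHom_\G(Z,Z)\longrightarrow\RHom_\G(Z,P)\longleftarrow\RHom_\G(P,P).
\]
Both outer terms are identified with $R$, and both morphisms send $1$ to $u$. A morphism out of $R$ is determined by the image of $1$, so their cones are isomorphic:
\[
\RHom_\G(Z,Q)\simeq\RHom_\G(Q,P)[1].
\]
Taking Euler characteristics yields $\chi(P,Q)-\chi(Q,Q)=-\chi(Q,P)$. Given \eqref{eq:chi}, this is the claim.

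Now let $\alpha$ and $\beta$ be the alternating sums of the multiplicities of $P$ and of $P'$ in $T$; these are $p$ and $q$, in some order. Since $\RHom_\G(T,Q)\simeq F[-1]$, one gets
\[
-\dim_kF=\chi(T,Q)=\alpha a+\beta b=ra-\beta m=2^{d-2}rm^2-\beta m .
\]
The right-hand side is non-negative, because $m$ is an integer and $|\beta|\le4r\le 2^{d-2}r$. Therefore $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $S$ to be the polynomial ring. Define graded modules $X$ and $Y$ by exact sequences
\begin{gather}
0\longrightarrow S'\xrightarrow{\ (x_1,\dots,x_d)\ }S^d\longrightarrow X\longrightarrow0,\label{eq:X}\\
0\longrightarrow S\xrightarrow{\ (e_1,\dots,e_d)\ }X^d\longrightarrow Y\longrightarrow0,\label{eq:Y}
\end{gather}
where $e_1,\dots,e_d$ are the images in $X$ of the standard basis. Thus $X$ is the $(d-1)$-st syzygy of the residue field. Away from $\fn$, the $R$-module $X_+$ is locally free of rank $d-1$ and is generated by the $e_i$, so locally one of them is part of a basis. Hence the first map in \eqref{eq:Y} is indeed injective, and $Y$ is locally projective away from $\fn$. Combining the two sequences gives a resolution
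\begin{equation}\label{eq:resY}
0\longrightarrow (S')^{d}\longrightarrow S^{d^2-1}\longrightarrow Y\longrightarrow0
\end{equation}
by a matrix of linear forms.

\begin{Claim}
One has $\Ext^i_\G(X\oplus Y,X\oplus Y)=0$ for $i\ge1$.
\end{Claim}

Both $X$ and $Y$ have projective dimension at most one, and $Y$ is a quotient of $X^d$. So it suffices to check that $\Ext^1_\G(X,X)$ and $\Ext^1_\G(Y,X)$ vanish. For any graded module $W$, the sequence \eqref{eq:X} yields
\begin{equation}\label{eq:extX}
\Ext^1_\G(X,W)\cong(W/\fm W)_- ,
\end{equation}
which is zero for $W=X$. By \eqref{eq:Y}, the module $\Ext^1_\G(Y,X)$ is then the cokernel of the map $\Hom_\G(X^d,X)\to X_+$. This map sends the $i$-th projection to $e_i$, so it is surjective. The claim follows.

Choose generators $g_1,\dots,g_c$ of the $R$-module $\Hom_\G(Y,X)$, and complete the map $g=(g_1,\dots,g_c)$ to an exact triangle
\begin{equation}\label{eq:U}
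U\longrightarrow Y^c\xrightarrow{\ g\ }X\longrightarrow .
\end{equation}
Set $T=Y\oplus U$. Using \eqref{eq:X}, \eqref{eq:resY} and the mapping cone, we view it as a complex of graded free modules in degrees $-1,0,1$.

\begin{Claim}
The complex $T$ is a balanced tilting monad.
\end{Claim}

By construction $\Hom_\G(Y,g)$ is surjective. At a prime $\fp\ne\fn$ the module $Y_\fp$ is a projective generator, so $g_\fp$ is a surjection between projective modules. Hence $T$ is a monad. The thick subcategory it generates contains $X$ by \eqref{eq:U}, then $S$ by \eqref{eq:Y}, and then $S'$ by \eqref{eq:X}; so it is all of $\Db(\G)$.

Fix $i\ge1$. The preceding claim, the surjectivity of $\Hom_\G(Y,g)$, and the long exact sequences attached to \eqref{eq:U} give
\[
\Ext^i_\G(Y,U)=0,\qquad \Ext^i_\G(U,Y)=0,\qquad \Ext^{i+1}_\G(X,U)=0 .
\]
The first and the last of these imply $\Ext^i_\G(U,U)=0$, again by \eqref{eq:U}. Thus $T$ is tilting. Counting summands, one finds
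\[
p=(c+1)(d^2-1)-d\qquad\text{and}\qquad q=1-(c+1)d .
\]
So $q<0$ and $p+2q\ge d^2-3d+1>0$. It follows that $|q|\le r$ and $0<p\le 2r$, and the claim is proved.

\begin{Claim}
The even and odd parts of $H^1(T)$ and of $H^1(T^\vee)$ are all nonzero.
\end{Claim}

For this we use the standard $\mathbb Z$-grading on $S$, with $X$ and $Y$ generated in degree zero. The module $\Ext^1_S(Y,S)$ is a direct summand of $H^1(T^\vee)$. By \eqref{eq:resY} it has $d$ generators in degree $-1$, subject to $d^2-1$ linear relations. So it has dimension $d$ in degree $-1$, and dimension at least one in degree zero.

On the other hand $H^1(T)=\Cok g$. An endomorphism of $X$ of degree zero is induced by a matrix over $k$ having $(x_1,\dots,x_d)$ as an eigenvector, and so is a scalar. By \eqref{eq:Y}, a map $Y\to X$ of degree zero is therefore given by scalars $\lambda_i$ with $\sum\lambda_ie_i=0$, and so is zero. Each element of $\Hom_\G(Y,X)$ is thus a sum of homogeneous maps of even degree at least two. Hence $\Cok g$ maps onto $X/\fm^2X$, which is nonzero in degrees zero and one. This settles the claim.

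By Lemma~\ref{le:nccr}, the algebra $\Lambda=\End_{\Db(\G)}(T)\cong\End_R(M)$ is an NCCR. A reflexive module giving a categorical resolution remains one upon localization or completion at $\fn$, and the properties of $T$ in the last two claims are likewise preserved. So it suffices to treat the case where $R$ has been localized or completed at $\fn$.

Suppose a reflexive right $\Lambda$-module gives a categorical resolution. By Lemma~\ref{le:rankone} it is isomorphic to $\Hom_\G(T,P)$, with $P$ either $S$ or $S'$. Lemma~\ref{le:key} then says that the even or the odd part of $H^1(T^\vee)$ is zero, which is a contradiction. Left $\Lambda$-modules are right modules over $\End_{\Db(\G)}(T^\vee)$, and $T^\vee$ is a balanced tilting monad with dual $T$, so the same argument applies to them.

Finally, $\End_\Lambda(M)$ is the centre of $\Lambda$, which is $R$ by normality. So it is the vanishing of the self-extensions of $M$ that fails.
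\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:all}]
In even dimensions this is Theorem~\ref{th:main}. With $R$ and $\Lambda$ as there, $\Lambda[t]=\End_{R[t]}(M[t])$ is an NCCR of the normal Gorenstein domain $R[t]$, of dimension $d+1$. The localization of $R[t]$ at $\fn R[t]$ is the local ring at the singular point of the Veronese ring over the field $k(t)$. The corresponding localization of $\Lambda[t]$ is the endomorphism algebra of the localization of $T\otimes_kk(t)$. The last two claims above hold for this monad, so the argument following them shows that no reflexive module over this localization gives a categorical resolution. Hence none over $\Lambda[t]$ does.
\end{proof}

If one asks only that a given module fail, then a single mutation suffices and the self-extensions can be read off. By \eqref{eq:X} and \eqref{eq:extX}, the free resolution $T$ of $S\oplus X$ is a tilting monad. With $\Lambda$ its endomorphism algebra, the $R$-module $N=\Hom_\G(T,S')$ is reflexive of rank $d$, and $\End_R(N)\cong\Lambda^{\mathrm{op}}$ is an NCCR. As $S\oplus X$ and $\fm S'$ are generated by even elements, \eqref{eq:extX} gives $N\simeq\RHom_\G(T,\fm S')$. Since $\Ext^i_S(k,S)=0$ for $i\le 3$, it follows that
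\[
\Ext^2_\Lambda(N,N)\cong\Ext^2_S(\fm,\fm)_+\cong\Ext^2_S(k,k)\cong k^{\binom d2}.
\]

\end{document}
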